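\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\def\RR{\mathbb R}
\def\Om{\Omega}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\si{\sigma}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\D{\mathscr D}
\def\V{\mathscr V}
\def\loc{{\rm loc}}
\def\Fo{F_{\rm out}}
\def\Fi{F_{\rm in}}
\def\cqfd{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\par\smallskip\noindent{\it #1 step:} #2\par\smallskip\noindent}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf Proof of #1.}}

\title{Isotropic realizability of rough electric fields:\\ a flux criterion and the optimal assumptions}
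\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gradient field $\nabla u$ is isotropically realizable if $\si\nabla u$ is divergence free for some positive locally bounded function $\si$. Briane obtained this property in $\RR^d$ when $\nabla u$ is uniformly continuous and bounded away from zero, and $\De u$ is bounded. We give necessary and sufficient conditions in any open set. If $\De u$ is merely a measure, then $\nabla u$ is realizable in all relatively compact subdomains exactly when no set traps the field, and the least contrast of $\si$ is given by a ratio of fluxes. Jumps and critical points are allowed. For non-vanishing fields we find the optimal integrability of $\De u$ and the optimal decay of $|\nabla u|$. For piecewise regular fields we show that the sign condition at the interfaces suffices on every triangulation. Four counterexamples show the sharpness of the assumptions.
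\end{abstract}

\section{Introduction}
In an isotropic conductor filling an open set $\Om$ of $\RR^d$, $d\geq2$, the potential $u$ and the conductivity $\si$ are linked by
\begin{equation}\label{eq}
\dv(\si\nabla u)=0\quad\mbox{in }\D'(\Om).
\end{equation}
We regard $u$ as given and $\si$ as unknown. As in \cite{BMT}, a {\em conductivity} is a solution $\si\in L^\infty_\loc(\Om)$ which is positive a.e., and $\nabla u$ is (isotropically) {\em realizable} in $\Om$ if it has a conductivity. We call $\si$ {\em non-degenerate} if in addition $\si^{-1}\in L^\infty_\loc(\Om)$.

The usual construction integrates \eqref{eq} along the flow $X$ of $\nabla u$. This was done for regular potentials by Richter \cite{Ric} in bounded domains, and by Briane, Milton and Treibergs \cite{BMT} in $\RR^d$. Our starting point is the paper \cite{Bri2} of Briane. Its main theorem, based on the DiPerna--Lions theory \cite{DiLi}, provides a non-degenerate conductivity when
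\begin{equation}\label{Bri}
u\in W^{2,1}_\loc(\RR^d),\quad \nabla u\mbox{ is uniformly continuous},\quad \De u\in L^\infty(\RR^d),\quad \inf_{\RR^d}|\nabla u|>0.
\end{equation}
Its second theorem treats piecewise $C^2$ potentials, provided the pieces can be arranged in suitable chains. For $C^2$ potentials, isolated critical points are studied in \cite{Bri1}, and the last condition of \eqref{Bri} is replaced in \cite{Bri3} by positivity conditions on the partial derivatives. A related local result for nearly incompressible fields is \cite[Lemma~2.2]{Mar}. Here we look for the exact conditions of realizability, in a setting where no flow need exist.

In Section~\ref{s.gen} the potential is any function of $H^1_\loc(\Om)$. To a set $E\Subset\Om$ we attach an outgoing flux $\Fo(E)$ and an incoming flux $\Fi(E)$, which for smooth data are $\int_{\partial E}(\partial_\nu u)^\pm$. The set $E$ is a {\em trap} if one of them is zero although $\nabla u\not\equiv0$ in $E$. The main result (Theorem~\ref{thm.main}) states that, as soon as $\De u$ is a Radon measure,
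\begin{equation}\label{crit}
\nabla u\mbox{ is realizable in every open set }U\Subset\Om\iff\mbox{there is no trap}.
\end{equation}
Moreover, there is a conductivity in $\Om$ with $1\leq\si\leq\kappa$ if and only if the two fluxes of every set agree up to the factor $\kappa$. The equivalence \eqref{crit} fails for general Lipschitz potentials, but a sequential form of it holds in the whole of $H^1_\loc(\Om)$.

In Section~\ref{s.fun} we determine how far \eqref{Bri} can be relaxed. Consider the potentials on $\RR^d$ such that $|\nabla u(x)|\geq m(|x|)>0$ and, locally, $\int_A|\De u|\leq c\,\om(|A|)$, with $m$ non-increasing and $\om$ concave. We prove (Corollary~\ref{cor.sharp}) that
\[
\begin{array}{lcl}
\mbox{all of them have a conductivity}&\iff&\int_0^1ds/\om(s)=\infty,\\[1mm]
\mbox{all of them have a non-degenerate one}&\iff&\om(s)=O(s)\ \mbox{ and }\ \int_0^\infty m=\infty.
\end{array}
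\]
The first condition includes the subexponential integrability which Clop, Jiang, Mateu and Orobitg \cite{CJMO} impose on the divergence in order to construct flows.

In Section~\ref{s.jump} we remove the chain assumption of \cite{Bri2} (Theorem~\ref{thm.jump}). On any curved triangulation, a non-vanishing piecewise regular gradient has a conductivity bounded from above and below as soon as its two normal components have a positive product on each interface. Section~\ref{s.exa} contains the counterexamples.

We argue by duality, so our conductivities are only measurable. The basic Proposition~\ref{pro.dual}\,$i)$ is a continuous form of Hoffman's circulation theorem \cite{Hof}. For earlier results of this type and the use of level sets, see \cite{Str,Noz,Lov}, and for the Hahn--Banach method in dynamics, see \cite{Sul}. The exhaustion argument in Lemma~\ref{lem.sep} comes from the Kreps--Yan theorem \cite{Kre,Yan}.

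\subsubsection*{Notation}
\begin{itemize}
\item $f^\pm:=\max(\pm f,0)$, $|A|$ is the Lebesgue measure of $A$, and $c$ is a generic positive constant. All sets are measurable.
\item $L\ph:=\nabla u\cdot\nabla\ph$.
\item $\V(\Om)$ is the space of bounded $H^1$ functions with compact support in $\Om$. For $u\in H^1_\loc(\Om)$ and $\si\in L^\infty_\loc(\Om)$, they are admissible test functions in \eqref{eq}, by mollification.
\item A {\em subsolution} (resp. {\em supersolution}) is a function $\si\in L^\infty_\loc(\Om)$, $\si\geq0$, such that $\dv(\si\nabla u)\geq0$ (resp. $\leq0$). For a function, ``positive'' means positive a.e.
\item $\ga(s):=1+\tanh s$, and $H_{t,\delta}(s):=\min\big(1,(s-t)^+/\delta\big)$.
\end{itemize}

\section{Case of a general gradient field}\label{s.gen}
Throughout this section $u\in H^1_\loc(\Om)$.

\subsection{Subsolutions and supersolutions}
We use the Hahn--Banach theorem in the following form.

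\begin{Lem}\label{lem.HB}
Let $Y$ be a $\si$-finite measure space, and let $M:\V(\Om)\to L^1(Y)$ and $\ell:\V(\Om)\to\RR$ be linear maps such that $\ell(\ph)\leq\int_Y(M\ph)^+$ for all $\ph$. Then there is a measurable $\theta:Y\to[0,1]$ such that $\ell(\ph)=\int_Y\theta\,M\ph$ for all $\ph$.
\end{Lem}

Indeed, $\ell$ vanishes on $\ker M$, so it defines a linear form on the range of $M$. This form extends to a form on $L^1(Y)$ dominated by $f\mapsto\int_Yf^+$, which is represented by a function with values in $[0,1]$.

\begin{Pro}\label{pro.dual}
$i)$ Let $0\leq\alpha\leq\beta$ belong to $L^\infty_\loc(\Om)$. Equation \eqref{eq} has a solution with $\alpha\leq\si\leq\beta$ if and only if
\begin{equation}\label{hof}
\int_\Om\alpha\,(L\ph)^-\leq\int_\Om\beta\,(L\ph)^+,\quad\forall\,\ph\in\V(\Om).
\end{equation}
$ii)$ If $\si_+$ is a subsolution and $\si_-$ is a supersolution, then \eqref{eq} has a solution with
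\[
\min(\si_+,\si_-)\leq\si\leq\max(\si_+,\si_-).
\]
\end{Pro}

\pf{Proposition~\ref{pro.dual}}
$i)$ A solution satisfies $\int\si(L\ph)^-=\int\si(L\ph)^+$, whence \eqref{hof}. Conversely, \eqref{hof} is the hypothesis of Lemma~\ref{lem.HB} for $M\ph:=(\beta-\alpha)L\ph$ and $\ell(\ph):=-\int\alpha L\ph$. Then $\si:=\alpha+\theta(\beta-\alpha)$ is a solution.

$ii)$ Let $\alpha:=\min(\si_+,\si_-)$ and $\beta:=\max(\si_+,\si_-)$. If $\ph\geq0$, then $\int\si_-L\ph\geq0$. If $\ph\leq0$, then $\int\si_+L\ph\geq0$. In both cases \eqref{hof} follows. For a general $\ph$, add the inequalities for $\ph^+$ and $-\ph^-$, whose gradients are carried by disjoint sets.
\cqfd

\begin{Rem}
This already contains the existence result of \cite{Bri2}, with explicit bounds. If $u$ is locally Lipschitz and $|\De u|\leq\la|\nabla u|^2$ for a constant $\la$, which is the case under \eqref{Bri}, we can take $\si_\pm:=e^{\pm\la u}$. We get a conductivity with $e^{-\la|u|}\leq\si\leq e^{\la|u|}$.

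The flow formula of \cite{Bri2} is not lost. Under \eqref{Bri}, the commutator lemma \cite[Lemma~II.1]{DiLi} shows that the mollifications $\si_n$ of any non-degenerate conductivity satisfy $L\si_n\to-\si\De u$, hence $L(\ln\si_n)\to-\De u$, in $L^1_\loc$. Integrating along the flow, whose image measures have bounded densities, gives $\si(x)=\si(X(t,x))\exp\int_0^t\De u(X(s,x))\,ds$ for each $t$ and a.e.~$x$.
\end{Rem}

\subsection{The flux criterion}
\begin{Def}
For $E\Subset\Om$, set
\[
\Fo(E):=\inf\,\liminf_{n\to\infty}\int_\Om(L\ph_n)^-,\qquad \Fi(E):=\inf\,\liminf_{n\to\infty}\int_\Om(L\ph_n)^+,
\]
the infima being taken over all sequences $\ph_n\in\V(\Om)$ with $0\leq\ph_n\leq1$ and $\ph_n\to1_E$ in $L^1(\Om)$. The set $E$ is a {\em trap} if $\Fo(E)=0$ or $\Fi(E)=0$, while $\int_E|\nabla u|>0$.
\end{Def}

By a diagonal argument the infima are attained. If $\chi$ is a cut-off function equal to $1$ near $\overline E$, then $\ph_nL\chi\to0$ in $L^1(\Om)$. Hence the $\ph_n$ may be supported in any given compact neighborhood of $\overline E$, and they may be taken smooth. Changing $u$ into $-u$ exchanges $\Fo$ with $\Fi$, and subsolutions with supersolutions.

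We compare the three following properties.
\begin{itemize}
\item[(R)] $\nabla u$ is realizable in every open set $U\Subset\Om$.
\item[(S)] For every uniformly bounded sequence $\ph_n\in\V(\Om)$ supported in a fixed compact subset of $\Om$, if $(L\ph_n)^-\to0$ in $L^1(\Om)$, then $L\ph_n\to0$ in measure.
\item[(T)] There is no trap.
\end{itemize}

\begin{Thm}\label{thm.main}
Let $\Om$ be an open set of $\RR^d$ and let $u\in H^1_\loc(\Om)$.
\begin{itemize}
\item[$i)$] {\rm(R)} and {\rm(S)} are equivalent, and they imply {\rm(T)}.
\item[$ii)$] If $\De u$ is a Radon measure, then {\rm(R)} and {\rm(T)} are equivalent. In this case, for $\kappa\geq1$, there is a conductivity in $\Om$ with $1\leq\si\leq\kappa$ if and only if
\begin{equation}\label{ratio}
\kappa^{-1}\Fo(E)\leq\Fi(E)\leq\kappa\,\Fo(E),\quad\forall\,E\Subset\Om.
\end{equation}
\item[$iii)$] If $u$ and $|\nabla u|^{-1}$ belong to $L^\infty_\loc(\Om)$, then {\rm(R)} is equivalent to the realizability in the whole of $\Om$. If in addition $\De u$ is a Radon measure, it is also equivalent to the realizability in some neighborhood of each point.
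\end{itemize}
\end{Thm}

\begin{Rem}
Part $ii)$ covers every $u\in H^1_\loc$ whose gradient has locally bounded variation, hence both settings of \cite{Bri2}. By Example~3, (T) does not imply (R) for a general Lipschitz potential.
\end{Rem}

\pf{Theorem~\ref{thm.main}}
We need two lemmas, which are proved afterwards.

\begin{Lem}\label{lem.sep}
Assume that there is no positive subsolution in the open set $U\subset\Om$. Then there is a set $A\Subset U$, with $|A|>0$ and $\nabla u\neq0$ a.e. in $A$, which has the following property. For every non-negative $W\in L^\infty_\loc(U)$, there are $z_n\in\V(U)$ and $r_n\geq0$ such that
\begin{equation}\label{zn}
0\leq z_n\leq1,\qquad Lz_n\geq(1-z_n)\,1_A-r_n,\qquad\int_UW\,r_n\to0.
\end{equation}
\end{Lem}

\begin{Lem}\label{lem.sing}
Assume that $\De u$ is a Radon measure. Let $z_n\in\V(\Om)$ be uniformly bounded, with $z_n\nabla u\to0$ in $L^1_\loc(\Om)^d$. Then a subsequence of $Lz_n$ converges in $\D'(\Om)$ to a Radon measure $\mu$ whose absolutely continuous part vanishes a.e. in $\{\nabla u\neq0\}$.
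\end{Lem}

The properties (R), (S), (T) and \eqref{ratio} are invariant under $u\mapsto-u$. So, by Proposition~\ref{pro.dual}\,$ii)$, realizability will follow whenever we can derive from them a positive subsolution. Likewise, it is enough to discuss traps with $\Fo(E)=0$. There are six steps.

\step{First}{(R) implies (S).}
Let $\ph_n$ be as in (S), and let $\si$ be a conductivity near the common compact support. Then $\int\si|L\ph_n|=2\int\si(L\ph_n)^-\to0$. Since $\si$ is positive, $L\ph_n\to0$ in measure.

\step{Second}{(S) implies (T).}
Let $\Fo(E)=0$, and take $\ph_n\to1_E$ with a common compact support and $(L\ph_n)^-\to0$ in $L^1$. Since
\begin{equation}\label{prod}
L\big(\ph_n\ga(u)\big)=\ga(u)\,L\ph_n+\ph_n\,\ga'(u)\,|\nabla u|^2,
\end{equation}
property (S) applies both to $\ph_n$ and to $\ph_n\ga(u)$. Thus the last term of \eqref{prod} tends to $0$ in measure, and $\nabla u=0$ a.e. in $E$.

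\step{Third}{(S) implies (R), and so does (T) if $\De u$ is a measure.}
In both cases (T) holds. Suppose that some open set $U\Subset\Om$ has no positive subsolution, and apply Lemma~\ref{lem.sep} with $W=1$. Conditions \eqref{zn} are preserved when $(z_n,r_n)$ is replaced by a convex combination of the $(z_k,r_k)$, $k\geq n$. By Mazur's lemma we may therefore assume that $z_n\to z$ in $L^2(U)$ and a.e.

For $t,\delta>0$ we have
\[
\int\big(L\,H_{t,\delta}(z_n)\big)^-\leq\frac1\delta\int r_n\longrightarrow0.
\]
Letting $n\to\infty$ and then $\delta\to0$ gives $\Fo(\{z>t\})=0$. By (T) it follows that $z\nabla u=0$ a.e. In particular $z=0$ a.e. in $A$, so that
\[
Lz_n\geq1_A-r'_n,\qquad\mbox{where}\quad r'_n:=r_n+z_n1_A\to0\ \mbox{ in }L^1(U).
\]
This contradicts (S). If $\De u$ is a measure, the limit $\mu$ given by Lemma~\ref{lem.sing} satisfies $\mu\geq1_A\,dx$. This is again a contradiction, because $\nabla u\neq0$ a.e. in $A$.

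\step{Fourth}{Condition \eqref{ratio}.}
Split the test functions into positive and negative parts in Proposition~\ref{pro.dual}\,$i)$. We see that a solution with $1\leq\si\leq\kappa$ exists if and only if
\begin{equation}\label{kap}
\int(L\ph)^+\leq\kappa\int(L\ph)^-\quad\mbox{and}\quad\int(L\ph)^-\leq\kappa\int(L\ph)^+
\end{equation}
for all $\ph\in\V(\Om)$ with $0\leq\ph\leq1$. Clearly \eqref{kap} implies \eqref{ratio}.

Conversely, assume \eqref{ratio}. By symmetry we only prove the first inequality of \eqref{kap}. The function $G(t):=\int_{\{\ph\leq t\}}(L\ph)^-$ is non-decreasing. Using $H_{t,\delta}(\ph)$ with $\delta\to0$, we get $\Fo(\{\ph>t\})\leq G'(t)$ for a.e. $t>0$. Hence, for $1\leq k\leq n$, there is $t_k\in(\frac{k-1}n,\frac kn)$ such that
\[
\Fi(\{\ph>t_k\})\leq\kappa\,n\,\big(G(\tfrac kn)-G(\tfrac{k-1}n)\big).
\]
Choose $\ph_{n,k}\in\V(\Om)$ with values in $[0,1]$, at $L^1$-distance at most $1/n$ from $1_{\{\ph>t_k\}}$, and with $\int(L\ph_{n,k})^+\leq\Fi(\{\ph>t_k\})+1/n$. Then $\ph_n:=\frac1n\sum_k\ph_{n,k}$ tends to $\ph$ in $L^1$, and
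\[
\int(L\ph_n)^+\leq\kappa\int(L\ph)^-+\frac1n.
\]
By Lemma~\ref{lem.sing} applied to $\ph_n-\ph$, a subsequence of $L\ph_n$ tends in $\D'(\Om)$ to $L\ph\,dx+\mu$, and these two measures are mutually singular. Therefore
\[
\int(L\ph)^+\leq(L\ph\,dx+\mu)^+(\Om)\leq\limsup_{n\to\infty}\int(L\ph_n)^+\leq\kappa\int(L\ph)^-.
\]
Parts $i)$ and $ii)$ are proved. From now on $u,|\nabla u|^{-1}\in L^\infty_\loc(\Om)$.

\step{Fifth}{Realizability near each point implies (T).}
Let $\Fo(E)=0$ and $|E|>0$. Take the $\ph_n$ of the second step, supported in a compact set $K$, and let $|\nabla u|\geq c_0>0$ a.e. in $K$. Let $s$ be the essential supremum of $u$ on $E$. By compactness there is $a\in\overline E$ such that $s$ is also the essential supremum of $u$ on $E\cap B(a,r)$ for every $r>0$.

The function $v:=u-c_0|x-a|$ satisfies $Lv\geq0$ in $K$. The set $E_r:=E\cap\{v>s-c_0r\}$ has positive measure and lies in $B(a,r)$ up to a null set. The functions $\ph_nH_{s-c_0r,\delta}(v)$ show that $\Fo(E_r)=0$. So every neighborhood of $a$ contains a trap, and by $i)$ the field is not realizable near $a$.

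\step{Sixth}{(R) implies the realizability in $\Om$.}
Suppose that there is no positive subsolution in $\Om$, and let $A$ be given by Lemma~\ref{lem.sep}. We will construct a weight $W$ for which \eqref{zn} is impossible, by pushing sinks towards the boundary. Let $(K_n)_{n\geq1}$ be compact sets exhausting $\Om$, with $A\subset K_1$ and $K_n\subset{\rm int}\,K_{n+1}$.

Given a compact set $K\subset\Om$, take a cut-off function $\eta$ equal to $1$ near $K$ and a conductivity $\si$ near the support of $\eta$. The function $\rho_K:=\si\eta\,\ga(u)\geq0$ is bounded with compact support, and $\dv(\rho_K\nabla u)=\si L(\eta\,\ga(u))\in L^1(\Om)$. Both $\rho_K$ and this divergence are positive in $K$. Set $\rho_0:=\rho_{K_1}$, let $g_0$ and $g_1$ be the positive and negative parts of $\dv(\rho_0\nabla u)$, and define
\[
\ep:=\frac13\int_A\min(\rho_0,g_0)>0.
\]

We construct by induction non-negative compactly supported functions $\rho_n\in L^\infty$ and $e_n,g_{n+1}\in L^1$, $n\geq1$, such that
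\begin{equation}\label{ind}
\dv(\rho_n\nabla u)=g_n-e_n-g_{n+1},\qquad e_n\leq g_n,\qquad\int e_n\leq2^{-n}\ep,\qquad g_{n+1}=0\ \mbox{ in }K_{n+1}.
\end{equation}
Let $K$ contain $K_{n+1}$ and the support of $g_n$. Let $P$ and $N$ be the positive and negative parts of $\dv(\la\rho_K\nabla u)$, where the constant $\la$ is so large that $e_n:=(g_n-P)^+$ has integral at most $2^{-n}\ep$. Since $0\leq g_n-e_n\leq P$, we have for $\ph\in\V(\Om)$,
\[
\int(g_n-e_n)\,\ph\leq\int P\ph^+=\int N\ph^+-\int\la\rho_K\,L(\ph^+)\leq\int(N\ph)^++\int(-\la\rho_KL\ph)^+.
\]
Lemma~\ref{lem.HB}, applied on two disjoint copies of $\Om$, provides $0\leq g_{n+1}\leq N$ and $0\leq\rho_n\leq\la\rho_K$ which satisfy \eqref{ind}.

Sum the equations \eqref{ind} for $1\leq n\leq k$. Testing with $1$ gives $\int(g_{k+1}+\sum_{n\leq k}e_n)=\int g_1$. Testing with $\ga(u)\in(0,2)$ then gives
\[
\sum_{n=1}^k\int\rho_n\,\ga'(u)\,|\nabla u|^2\leq2\int g_1.
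\]
As $u$ and $|\nabla u|^{-1}$ are locally bounded, $\sum_n\int_K\rho_n|\nabla u|<\infty$ for every compact set $K$.

For $j\geq1$, let $\chi_j:\Om\to[0,1]$ be smooth, equal to $0$ in $K_j$ and to $1$ outside $K_{j+1}$. Choose increasing integers $n_j\geq j+1$ such that $\sum_{n\geq n_j}\int\rho_n|L\chi_j|\leq2^{-j}\ep$. With $\chi_0:=1$ and $n_0:=0$, define
\[
W:=\sum_{j\geq0}\ \chi_j\sum_{n_j\leq n<n_{j+1}}\rho_n.
\]
The sum is locally finite, so $W\in L^\infty_\loc(\Om)$, and $W\geq\rho_0$. For $n\geq n_j$ we have $\chi_j=1$ wherever $g_n$, $e_n$ or $g_{n+1}$ is non-zero. Hence the $g_n$, $n\geq1$, cancel out, and
\[
\dv(W\nabla u)=g_0+e\quad\mbox{with}\quad\|e\|_{L^1(\Om)}\leq2\ep.
\]
Testing this equation with the functions $z_n$ of \eqref{zn}, we obtain
\[
3\ep\leq\int_A\big(W(1-z_n)+g_0z_n\big)\leq2\ep+\int Wr_n\longrightarrow2\ep,
\]
a contradiction. Together with the fifth step and $ii)$, this proves $iii)$.
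\cqfd

\pf{Lemma~\ref{lem.sep}}
For any sequence $\si_k$ of subsolutions, the series $\sum_kc_k\si_k$ converges in $L^\infty_\loc(U)$ for suitable $c_k>0$, and its sum is a subsolution. Hence some subsolution maximizes the Gaussian measure of $\{\si>0\}$, and every subsolution vanishes a.e. on its zero set. By assumption this zero set contains a set $A\Subset U$ with $|A|>0$. Since $1_{\{\nabla u=0\}}$ is a subsolution, $\nabla u\neq0$ a.e. in $A$.

The function $W1_A$ belongs to the closure in $L^1(U)$ of the convex cone
\[
\big\{W\,L\ph-g:\ \ph\in\V(U),\ \ph\geq0,\ g\in L^1(U),\ g\geq0\big\}.
\]
Otherwise, separation would give $\theta\in L^\infty(U)$ with $\theta\geq0$, $\int\theta WL\ph\leq0$ for all $\ph\geq0$, and $\int_A\theta W>0$. Then $\theta W$ would be a subsolution which does not vanish on $A$. So there are $\ph_n\geq0$ in $\V(U)$ such that $r_n:=(1_A-L\ph_n)^+$ satisfies $\int Wr_n\to0$. The functions $z_n:=1-e^{-\ph_n}$ satisfy $Lz_n=(1-z_n)L\ph_n$, whence \eqref{zn}.
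\cqfd

\pf{Lemma~\ref{lem.sing}}
After a mollification, which changes $z_n\nabla u$ and $Lz_n$ by $o(1)$ in $L^1$, the $z_n$ are smooth. Up to a subsequence they converge weakly-$*$ to some $\zeta$ in $L^\infty(dx+|\De u|)$, and $\zeta\nabla u=0$ Lebesgue-a.e. Hence $Lz_n=\dv(z_n\nabla u)-z_n\De u$ tends to $\mu:=-\zeta\,\De u$, which has the required property.
\cqfd

Here is an application to critical points. It should be compared with \cite{Bri1}, where non-degenerate conductivities near a saddle point are obtained only under additional conditions.

\begin{Cor}\label{cor.Morse}
Let $u\in C^2(\Om)$ have only non-degenerate critical points. Then {\rm(R)} holds if and only if $u$ has no local extremum.
\end{Cor}

\pf{Corollary~\ref{cor.Morse}}
Near a local maximum point $a$, the test function $(u-u(a)+\ep)^+$ excludes any conductivity. Minima are similar.

Assume now that there is no extremum, and let $\Fo(E)=0$. Let $X$ be the flow of $\chi\nabla u$, for a cut-off function $0\leq\chi\leq1$ equal to $1$ near $\overline E$. With smooth $\ph_n\to1_E$ realizing $\Fo(E)$, we have for $t>0$,
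\[
\ph_n(x)-\ph_n(X(t,x))\leq\int_0^t(L\ph_n)^-(X(s,x))\,ds,
\]
and the right-hand side tends to $0$ in $L^1$. Hence, for a.e. $x\in E$, $X(t,x)\in E$ for all rational $t>0$. The trajectory of such a point stays in $\overline E$, so it converges to a saddle point. The stable manifolds of the saddle points are null sets, whence $|E|=0$. The case $\Fi(E)=0$ is symmetric, and Theorem~\ref{thm.main}\,$ii)$ applies.
\cqfd

\section{Case where the Laplacian is a function}\label{s.fun}
A {\em modulus} is a continuous, concave, increasing function $\om$ on $[0,\infty)$ with $\om(0)=0$. We say that $f\in L^1_\loc(\Om)$ is {\em $\om$-integrable} if for each compact set $K\subset\Om$ there is a constant $c_K$ such that
\[
\int_A|f|\leq c_K\,\om(|A|),\quad\forall\,A\subset K.
\]
The modulus $\om(s)=s$ corresponds to $L^\infty_\loc$. If $\|f\|_{L^p(K)}=O(p\ln p)$ as $p\to\infty$, H\"older's inequality with $p=\ln(1/|A|)$ shows that we can take $\om(s)=s\ln\frac1s\ln\ln\frac1s$ near $0$. Both moduli satisfy the Osgood condition
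\begin{equation}\label{osg}
\int_0^1\frac{ds}{\om(s)}=\infty.
\end{equation}

\begin{Thm}\label{thm.fun}
Let $u\in H^1_\loc(\Om)$ with $u,|\nabla u|^{-1}\in L^\infty_\loc(\Om)$.
\begin{itemize}
\item[$i)$] If $\De u$ is $\om$-integrable for a modulus satisfying \eqref{osg}, then $\nabla u$ is realizable in $\Om$.
\item[$ii)$] Assume that $\De u\in L^\infty_\loc(\Om)$, and that $|\nabla u|\geq|\nabla h|$ a.e. for some locally Lipschitz function $h:\Om\to[0,\infty)$ whose sublevel sets $\{h\leq s\}$ are compact. Then $\nabla u$ has a non-degenerate conductivity in $\Om$.
\end{itemize}
\end{Thm}

\begin{Cor}\label{cor.sharp}
Let $\om$ be a modulus, and let $m:[0,\infty)\to(0,\infty)$ be continuous and non-increasing. Let $\mathscr U$ be the class of all $u\in C^1(\RR^d)$ such that $|\nabla u(x)|\geq m(|x|)$ and $\De u$ is $\om$-integrable.
\begin{itemize}
\item[$i)$] Every $u\in\mathscr U$ has a conductivity in $\RR^d$ if and only if \eqref{osg} holds.
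\item[$ii)$] Every $u\in\mathscr U$ has a non-degenerate conductivity in $\RR^d$ if and only if $\om(s)=O(s)$ as $s\to0$ and $\int_0^\infty m=\infty$.
\end{itemize}
\end{Cor}

\pf{Theorem~\ref{thm.fun}}
$i)$ By Theorem~\ref{thm.main} and symmetry, it suffices to show that $\Fo(E)=0$ implies $|E|=0$. Let $\ph_n\to1_E$ realize $\Fo(E)$ with a common compact support, and let $\psi:=H_{t,\delta}(u)$. Testing $\De u$ with $\ph_n\psi$ gives
\[
\int\ph_nL\psi=-\int\psi\,L\ph_n-\int\ph_n\psi\,\De u\leq\int(L\ph_n)^-+\int\ph_n\psi\,|\De u|.
\]
Letting $n\to\infty$ we get
\[
\frac1\delta\int_{E\cap\{t<u\leq t+\delta\}}|\nabla u|^2\leq\int_{E\cap\{u>t\}}|\De u|.
\]
Thus $V(t):=|E\cap\{u>t\}|$ satisfies $0\leq V(t)-V(t+\delta)\leq c\,\delta\,\om(V(t))$. So $V$ is Lipschitz and $-V'\leq c\,\om(V)$ a.e. Since $u$ is bounded on $E$, the function $V$ decreases from $|E|$ to $0$ on a bounded interval. Therefore $\int_0^{|E|}ds/\om(s)<\infty$, and \eqref{osg} forces $|E|=0$.

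$ii)$ By elliptic regularity $u\in C^1(\Om)$. The functions $v_\pm:=2u\pm h$ satisfy
\[
Lv_\pm\geq|\nabla u|^2\quad\mbox{and}\quad\max(|v_+|,|v_-|)\geq h.
\]
Choose $G\in C^1(\RR)$ such that $G'$ is even, positive, and
\[
G'(s)\geq\big\|\,|\nabla u|^{-2}\De u\,\big\|_{L^\infty(\{h\leq s\})},\quad\forall\,s\geq0,
\]
with $G'$ non-decreasing on $[0,\infty)$. The function $\psi:=G(v_+)+G(v_-)$ is locally Lipschitz, and $L\psi\geq G'(h)|\nabla u|^2\geq|\De u|$ a.e. Hence
\[
\pm\dv(e^{\pm\psi}\nabla u)=e^{\pm\psi}(L\psi\pm\De u)\geq0,
\]
and Proposition~\ref{pro.dual}\,$ii)$ gives a conductivity with $|\ln\si|\leq|\psi|$.
\cqfd

\pf{Corollary~\ref{cor.sharp}}
The conditions are sufficient by Theorem~\ref{thm.fun}, with $h(x):=\int_0^{|x|}m$. The two conditions on $\om$ are necessary by Example~1, whose potential belongs to $\mathscr U$ after multiplication by $m(0)$. The condition on $m$ is necessary by Example~2, since a bounded function is $\om$-integrable for every modulus.
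\cqfd

\section{Case of a piecewise regular gradient field}\label{s.jump}
Consider a finite simplicial complex made of $d$-simplices and their faces. Let $\Psi$ be a homeomorphism from this complex onto a subset of $\RR^d$, which on each closed $d$-simplex is the restriction of a $C^1$-diffeomorphism. Let $\Om$ be the interior of the range of $\Psi$. The images $\Om_k$ of the open $d$-simplices are the {\em cells}. If two simplices share a closed $(d-1)$-dimensional face, its image is a {\em face} $\Ga_{j,k}$, with a continuous unit normal $\nu$. Let $u\in C(\overline\Om)$ be such that its restrictions $u_k$ to the cells satisfy
\begin{equation}\label{pw}
u_k\in C^1(\overline{\Om_k}),\qquad\De u_k\in L^\infty(\Om_k),\qquad\nabla u_k\neq0\ \mbox{ in }\overline{\Om_k}.
\end{equation}
We call $\Ga_{j,k}$ an {\em interface} if $\partial_\nu u_j\not\equiv\partial_\nu u_k$ on it. Nothing is required on the other faces, so polyhedral pieces are covered by subdivision.

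\begin{Thm}\label{thm.jump}
Assume \eqref{pw}, and that $\partial_\nu u_j$ and $\partial_\nu u_k$ have no common zero on any interface $\Ga_{j,k}$. Then there is a conductivity with $\si,\si^{-1}\in L^\infty(\Om)$ if and only if
\begin{equation}\label{sign}
\partial_\nu u_j\,\partial_\nu u_k>0\quad\mbox{on every interface }\Ga_{j,k}.
\end{equation}
\end{Thm}

\begin{Rem}
For a piecewise affine potential on a flat mesh, the assumption on common zeros is automatic. In general it cannot be omitted, see Example~4.

The conductivities of \cite{Bri2} are continuous on each closed cell, and this is why closed chains are an obstacle there. Take $u(x)=3x_1+x_2+\min(0,x_1,x_2)$ in $(-1,1)^2$. Its three gradients $(3,1)$, $(4,1)$, $(3,2)$ satisfy \eqref{sign}, so Theorem~\ref{thm.jump} applies. But no conductivity bounded from below is continuous on the three closed sectors, since its values at $0$ would satisfy $3\si_1=4\si_2$, $3\si_2=\si_3$ and $2\si_3=\si_1$.
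\end{Rem}

\pf{Theorem~\ref{thm.jump}}
The point is to find, near each vertex, a bounded function which does not decrease along the field and gains at least $1$ at each interface. This relies on the following model.

Let $\mathscr C$ be a family of $n$-element subsets of a finite set $I$. For $i\in I$, let $p_i\in\RR$ and let $\xi_i$ be a vector of an $n$-dimensional Euclidean space, such that $(\xi_i)_{i\in C}$ is a basis for each $C\in\mathscr C$. Define $\la_C$ and $v^C\in\RR^C$ by
\[
\la_C\cdot\xi_i=p_i\ \ (i\in C),\qquad\la_C=\sum_{i\in C}v^C_i\,\xi_i.
\]
Two sets $C=S\cup\{i\}$ and $C'=S\cup\{i'\}$ of $\mathscr C$, where $S$ has $n-1$ elements and $i\neq i'$, are {\em adjacent}. Let $Q_C$ be the set of the points of $[0,\infty)^C$ with at most one zero coordinate.

\begin{Lem}\label{lem.cone}
Assume that $\sgn v^C_i=-\sgn v^{C'}_{i'}$ for all adjacent $C,C'$, where $\sgn0=0$. Then there are $\ep>0$ and bounded locally Lipschitz functions $\psi_C$ on $Q_C$ such that:
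\begin{itemize}
\item[$a)$] for a.e. $y\in Q_C$, we have $v\cdot\nabla\psi_C(y)\geq0$ whenever $|v-v^C|\leq\ep$;
\item[$b)$] for adjacent $C,C'$, we have on their common face $(0,\infty)^S$,
\[
\psi_C-\psi_{C'}\geq1\ \mbox{ if }v_i^C>0,\qquad\psi_C=\psi_{C'}\ \mbox{ if }v_i^C=0.
\]
\end{itemize}
\end{Lem}

We postpone its proof and proceed in three steps, assuming \eqref{sign} in the first two.

\step{First}{Construction near a point $a\in\overline\Om$.}
Subdivide the complex so that $a_0:=\Psi^{-1}(a)$ is a vertex. This preserves \eqref{pw} and \eqref{sign}. Let $(a_i)_{i\in I}$ be the neighboring vertices. Each closed cell containing $a$ corresponds to a set $C\subset I$ with $d$ elements, and has coordinates $y\in[0,\infty)^C$ given by $x=\Psi\big(a_0+\sum_{i\in C}y_i(a_i-a_0)\big)$.

Let $\xi_i$ and $p_i$ be the derivatives of $x$ and $u$ with respect to $y_i$ at $y=0$. They are computed along an edge, so they do not depend on $C$. Then $\la_C=\nabla u_C(a)$ and $v_i^C=\nabla u_C(a)\cdot\nabla y_i(a)$. On the face between two adjacent cells, $\nabla y_i$ and $\nabla y_{i'}$ are normal vectors pointing into $C$ and $C'$ respectively. Hence \eqref{sign} gives the hypothesis of Lemma~\ref{lem.cone}. It also shows that a face with $v_i^C=0$ is not an interface.

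Define $\psi(x):=\psi_C(y(x))$ in each cell, and $\rho^a_\pm:=e^{\pm\Lambda\psi}$ with $\Lambda>0$. Let $B_a$ be a small ball centered at $a$. In $B_a$ the vector $(Ly_i)_{i\in C}$ is $\ep$-close to $v^C$, so $L\psi\geq0$ in each cell by $a)$. Thus, in each cell,
\begin{equation}\label{almost}
\pm\dv(\rho^a_\pm\nabla u)=\rho^a_\pm\,(\Lambda L\psi\pm\De u)\geq-c.
\end{equation}
Across a face with $v_i^C=0$, the normal component of $\rho_\pm^a\nabla u$ is continuous. Consider a face with $v_i^C>0$, with $\nu$ pointing into $C$. Both normal derivatives are bounded from below by a positive constant in $B_a$. By $b)$, for $\Lambda$ large, the surface part of $\pm\dv(\rho_\pm^a\nabla u)$ has the density
\[
\pm\big(e^{\pm\Lambda\psi_C}\,\partial_\nu u_C-e^{\pm\Lambda\psi_{C'}}\,\partial_\nu u_{C'}\big)\geq0.
\]
So the lower bound \eqref{almost} holds in the sense of distributions in $B_a\cap\Om$, outside the image of the $(d-2)$-skeleton. The latter can be removed by cut-off functions vanishing on its $r$-neighborhood, whose gradients are $O(r)$ in $L^1$. As $\rho_\pm^a\nabla u$ is bounded, we conclude that $\pm\dv(\rho_\pm^a\nabla u)\geq-c$ in $\D'(B_a\cap\Om)$.

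\step{Second}{Sufficiency of \eqref{sign}.}
Cover $\overline\Om$ by finitely many balls $B_a$, and take a smooth partition of unity $(\zeta_a)$ subordinate to them. The functions $\rho_\pm:=\sum_a\zeta_a\rho_\pm^a$ lie between two positive constants, and $\pm\dv(\rho_\pm\nabla u)\geq-c$ in $\D'(\Om)$. Since $u$ is locally Lipschitz and $|\nabla u|$ is bounded from below, the functions $\si_\pm:=e^{\pm\la u}\rho_\pm$ satisfy for $\la$ large,
\[
\pm\dv(\si_\pm\nabla u)\geq e^{\pm\la u}\big(\la\rho_\pm|\nabla u|^2-c\big)\geq0.
\]
Proposition~\ref{pro.dual}\,$ii)$ provides the conductivity.

\step{Third}{Necessity of \eqref{sign}.}
Let $1\leq\si\leq\kappa$ solve \eqref{eq}. Near an inner point of an interface, write $\Ga_{j,k}=\{t=0\}$, with $t\in C^1$, $\nabla t\neq0$, and $t>0$ in $\Om_k$. Let $\nu$ point into $\Om_k$, and set $p:=\partial_\nu u_j$, $q:=\partial_\nu u_k$. Apply \eqref{kap} to $\ph:=\chi\,(1-|t|/\delta)^+$, for an arbitrary cut-off function $\chi$, and let $\delta\to0$. We find
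\[
\kappa^{-1}(p^-+q^+)\leq p^++q^-\leq\kappa\,(p^-+q^+),
\]
and by continuity this holds on the whole of $\Ga_{j,k}$. At a point where $pq\leq0$, one of the two sums vanishes, hence both do. Then $p=q=0$, which is excluded.
\cqfd

\pf{Lemma~\ref{lem.cone}}
We use induction on $n$. For $n=1$ the constants $\psi_C:=\sgn v^C$ are suitable.

Let $n\geq2$. If $C,C'$ are adjacent and $v_i^C=0$, then $\la_C$ and $\la_{C'}$ lie in the span of $(\xi_k)_{k\in S}$ and have the same scalar products with these vectors. Hence $\la_C=\la_{C'}$. In particular, the sets with $\la_C=0$ are adjacent only to each other. We put $\psi_C:=0$ for them and discard them.

Fix $j\in I$, and let $P$ be the orthogonal projection onto $\xi_j^\perp$. For $C\ni j$ we have
\[
P\la_C=\sum_{i\in C\setminus\{j\}}v_i^C\,P\xi_i,\qquad P\la_C\cdot P\xi_i=p_i-p_j\,\frac{\xi_i\cdot\xi_j}{|\xi_j|^2}\quad(i\in C),
\]
and the last number does not depend on $C$. So the sets $C\setminus\{j\}$ and the vectors $P\xi_i$ form a model of dimension $n-1$ with the same coefficients $v_i^C$. The induction hypothesis gives functions $\psi_C^j$, which we regard as functions on $Q_C$ independent of $y_j$.

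To glue them, define on $[0,\infty)^C\setminus\{0\}$,
\[
\chi_j(y):=H_{\eta,\eta}\Big(\frac{y_j}{\sum_ky_k}\Big),\qquad f(y):=\frac{\sum_kp_ky_k}{|\xi(y)|}=\la_C\cdot\frac{\xi(y)}{|\xi(y)|},\qquad\xi(y):=\sum_ky_k\xi_k.
\]
Here $2\eta$ is smaller than $1/n$ and than all the non-zero ratios $|v_j^C|/\sum_k|v_k^C|$. Then $\sum_j\chi_j\geq1$, and each $\chi_j$ is locally constant near the points parallel to $v^C$. These are exactly the points where $|f|=|\la_C|$. By homogeneity and compactness there is thus $\delta\in(0,1)$ such that, on
\[
Z_C:=\big\{|f|\geq(1-\delta)|\la_C|\big\},
\]
all the $\nabla\chi_j$ vanish, and $y_i>0$ whenever $v_i^C\neq0$. Let $f_C$ be the truncation of $f$ at the levels $\pm(1-\delta)|\la_C|$, and set
\[
\psi_C:=R\,f_C+\sum_{j\in C}\chi_j\,\psi_C^j,\qquad R>0.
\]

We check $a)$. For small $\ep$ the terms $\chi_j\,v\cdot\nabla\psi_C^j$ are non-negative. In $Z_C$ there is a.e. no other term. Outside $Z_C$,
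\[
v^C\cdot\nabla f_C=\frac{|\la_C|^2-f^2}{|\xi(y)|}\geq\frac{\delta\,|\la_C|^2}{|\xi(y)|},\qquad|\nabla f_C|+\sum_j|\psi_C^j|\,|\nabla\chi_j|\leq\frac c{|\xi(y)|}.
\]
So $a)$ holds if we first take $\ep$ small and then $R$ large.

We check $b)$. On $(0,\infty)^S$ we have $\chi_i=\chi_{i'}=0$, while $f$ and the $\chi_j$, $j\in S$, are the same for $C$ and $C'$. Moreover $f_C=f_{C'}$ there. Indeed, if $v_i^C\neq0$ neither truncation is active, and if $v_i^C=0$ then $\la_C=\la_{C'}$. Therefore $\psi_C-\psi_{C'}=\sum_{j\in S}\chi_j(\psi^j_C-\psi^j_{C'})$, and $b)$ follows from the induction hypothesis.
\cqfd

\section{Examples}\label{s.exa}
In a disc, a square or the whole plane, a conductivity has a locally Lipschitz {\em stream function} $v$, defined by $\si\nabla u=(\partial_2v,-\partial_1v)$. In any open set where $\nabla u$ is smooth and non-zero, $v$ is constant along each trajectory, as one sees by rectifying the field.

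\subsection{Example 1: integrability of the Laplacian}
Let $\om$ be a modulus. Write $x=(x_1,x_2,x')$ and set
\[
u(x):=x_1-\int_0^{|x_2|}\om(s)\,ds.
\]
Then $\De u=-\om'(|x_2|)$ is $\om$-integrable, because $\om'$ is non-increasing. All the conditions of \eqref{Bri} other than the boundedness of $\De u$ are satisfied.

Assume that \eqref{osg} fails. For $0\leq\delta\leq1$, the function $\tau_\delta(s):=\int_0^sdr/(\om(r)+\delta)$ is finite. Let $w_\delta:=\ep-x_1-\tau_\delta(|x_2|)$, and let $\chi(x')\geq0$ be a cut-off function equal to $1$ near $0$. The Lipschitz functions $\ph_\delta:=x_1^+w_\delta^+\chi$, $\delta>0$, are supported in an arbitrarily small neighborhood of $0$ for suitable $\ep$ and $\chi$, and
\[
L\ph_\delta=1_{\{x_1>0\}}\,w_\delta^+\,\chi-1_{\{w_\delta>0\}}\,x_1^+\,\chi\,\frac{\delta}{\om(|x_2|)+\delta}.
\]
Letting $\delta\to0$, any locally integrable solution $\si\geq0$ of \eqref{eq} near $0$ satisfies $\int_{\{x_1>0\}}\si\,w_0^+\chi=0$. So $\nabla u$ is not realizable in any neighborhood of $0$. With $\om(s)=s\ln^2s$ near $0$, this potential belongs to $W^{2,p}_\loc$ for every $p<\infty$.

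Assume now only that $\om(s)/s$ is unbounded near $0$. If there were a non-degenerate conductivity near $0$, the test function $\chi(x_1,x')\,(\delta-|x_2|)^+$ would give $\int_0^\delta\om\leq c\,\delta^2$. This is impossible, since $\int_0^\delta\om\geq\delta\,\om(\delta)/2$ by concavity.

\subsection{Example 2: decay of the field}
Let $m$ be as in Corollary~\ref{cor.sharp}, with $\int_0^\infty m<\infty$. Define
\[
\mu(t):=c_0\int_\RR\frac{m(|s|)}{\cosh(t-s)}\,ds,\qquad a(t):=\int_t^\infty\mu,\qquad u(x):=a(x_1)\,(1+3\sin x_2).
\]
Since $m$ is non-increasing, $\mu(t)\geq m(|t|)$ for $c_0$ large. Also $|\mu'|\leq\mu$, whence $\mu\leq a$. The potential $u$ is smooth with bounded derivatives, and
\[
|\nabla u|^2\geq\mu(x_1)^2\,(10+6\sin x_2)\geq m(|x|)^2.
\]
It is realizable in $\RR^d$ by Theorem~\ref{thm.fun}\,$i)$. Suppose that it has a non-degenerate conductivity. Averaging the latter against a cut-off function of $x'$, we may assume that $d=2$.

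The function $A(t):=\int_0^ta/\mu$ is a diffeomorphism of $\RR$, and a direct computation shows that
\[
J(x):=e^{-3A(x_1)}\,(1+\sin x_2)\,(1-\sin x_2)^2
\]
satisfies $LJ=0$. In the strip $\{|x_2|<\pi/2\}$ each level set of $J$ is a graph over the variable $x_2$, hence a single trajectory. For small $\delta>0$, the trajectory through $(0,\frac\pi2-\delta)$ thus contains a point $(0,-\frac\pi2+\ep)$ with $2\ep^2\sim\delta^4/2$. The stream function takes the same value at these two points. Subtracting the limit of this equality as $\delta\to0$, we get
\[
v(0,\tfrac\pi2-\delta)-v(0,\tfrac\pi2)=v(0,-\tfrac\pi2+\ep)-v(0,-\tfrac\pi2)=O(\delta^2).
\]
But $\partial_2v=\si\,\partial_1u\leq-c$ near $(0,\frac\pi2)$, so the left-hand side is at least $c\,\delta$, a contradiction.

\subsection{Example 3: a Lipschitz potential with no trap and no conductivity}
We work in $\RR^2$ and iterate the neutral coated inclusion of Hashin and Shtrikman \cite{HaSh}.

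\smallskip\noindent{\it The coated disc.}
Given $f,\tau\in(0,1)$, choose $B\in(0,\frac f{1+f})$ such that $1-B-B/f=\tau(1-2B)$. Set $s:=1/(1-2B)\leq2/(1-f)$ and $\la:=1-B+B/f\in[1,1/f]$. With $z:=x_1+ix_2$ and $w:=(1-B)z+B/z$, define
\[
\Theta(x):=\begin{cases}x&\mbox{if }|x|\geq1,\\({\rm Re}\,w,\ s\,{\rm Im}\,w)&\mbox{in the shell }f\leq|x|^2\leq1,\\(\la x_1,\ \tau x_2)&\mbox{in the core }|x|^2\leq f.\end{cases}
\]
Since $B/(1-B)<f$, the map $w$ is injective on the shell, and $\Theta=(\bar u,\bar v)$ is a bi-Lipschitz homeomorphism. We have $0<|\nabla\bar u|\leq\la$ and $(\partial_2\bar v,-\partial_1\bar v)=\bar\si\nabla\bar u$, where $\bar\si$ equals $1$, $s$ and $\tau/\la$ in the three regions.

\smallskip\noindent{\it The iteration.}
For $k\geq1$ take $f_k:=1-2^{-k}$ and $\tau_k:=2^{-k}$, with the corresponding $\la_k$ and $s_k\leq2^{k+1}$. Put $a_k:=\la_1\cdots\la_k$, which is bounded, and $b_k:=\tau_1\cdots\tau_k$. Let $A_0$ be the closed unit disc and let $\Phi_0$ be the identity.

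At stage $k$, take finitely many disjoint closed discs in the open unit square, of total area greater than $f_k$. Repeat them periodically, rotate the pattern by an angle with irrational tangent, scale it by $\ep_k$, and keep the discs which lie in the interior of $A_{k-1}$. Let $\Theta_k$ be the translated and rescaled copy of $\Theta$ on each of these discs, and the identity elsewhere. Let $A_k$ be the union of the cores, and set $\Phi_k=(u_k,v_k):=\Phi_{k-1}\circ\Theta_k$. Then $\nabla\Phi_k={\rm diag}(a_k,b_k)$ in $A_k$, and
\[
0<|\nabla u_k|\leq a_k,\qquad(\partial_2v_k,-\partial_1v_k)=\si_k\nabla u_k,\qquad0<\si_k\leq4,
\]
since $s_kb_{k-1}\leq4$.

Let $\ell_k$ be the supremum of the lengths of the horizontal sections of $\Phi_k(A_k)$, so that $\ell_0=2$. The set $\Theta_k(A_k)$ is part of a periodic family of ellipses of density at most $\la_k\tau_k$. By the unique ergodicity of irrational linear flows on the torus, a horizontal segment of length $l\leq2$ meets this family in a length at most $\la_k\tau_kl+o(1)$ as $\ep_k\to0$, uniformly in the segment. As $\Phi_{k-1}$ is affine and diagonal on each of the finitely many discs of $A_{k-1}$, we get $\ell_k\leq\la_k\tau_k\ell_{k-1}+o(1)$. So we can choose the $\ep_k$ successively in such a way that
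\[
|A_k|\geq f_k^2\,|A_{k-1}|\quad\mbox{and}\quad\ell_k<3\,a_kb_k.
\]
The set $A:=\bigcap_kA_k$ has positive measure. The $u_k$ converge uniformly to a Lipschitz function $u$, with $\nabla u_k\to\nabla u\neq0$ a.e. The $\si_k$ converge a.e. to a bounded solution $\si_\infty$ of \eqref{eq}, which is positive outside $A$.

\smallskip\noindent{\it There is no trap.}
Let $\ph\in C_c^\infty(\RR^2)$, $\ph\geq0$, and $\tilde\ph:=\ph\circ\Phi_k^{-1}$. Since $\nabla u_k\perp\nabla v_k$ and $\det\nabla\Phi_k=\si_k|\nabla u_k|^2$, we have for both signs,
\[
\int_{A}\ph\leq\frac1{a_kb_k}\int_{\Phi_k(A_k)}\tilde\ph\leq3\int_\RR\max_{y_1}\tilde\ph\ dy_2\leq3\int(\partial_1\tilde\ph)^\pm=3\int\si_k\,(\nabla u_k\cdot\nabla\ph)^\pm.
\]
In the limit, $\int_A\ph\leq12\int(L\ph)^\pm$. Hence $\Fo(E)=0$ implies $|E\cap A|=0$. Integrating \eqref{prod} against $\si_\infty$ shows that it also implies $|E\setminus A|=0$. The same holds for $\Fi$, so (T) is satisfied.

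\smallskip\noindent{\it There is no conductivity.}
Let $\si$ be a conductivity in an open disc containing $A_0$, with stream function $v$. Consider a disc of stage $k$, with radius $r$ and core $D$. In its shell we have $u=u_k$, and the trajectories are the preimages by $\Theta_k$ of horizontal segments. They join each point of $\partial D$ to one of two arcs of the outer circle, of length at most $c\,\tau_kr$. Since $v$ is Lipschitz in $A_0$ and $\partial D$ is connected, the oscillation of $v$ on $\partial D$ is at most $c\,\tau_kr$. By Green's formula,
\[
\int_D\si|\nabla u|^2=\int_D(\partial_1u\,\partial_2v-\partial_2u\,\partial_1v)=-\oint_{\partial D}v\,du\leq c\,\tau_k\,r^2.
\]
Summing over the discs gives $\int_A\si|\nabla u|^2\leq c\,\tau_k\to0$. So $\si=0$ a.e. in $A$, a contradiction.

\subsection{Example 4: tangency to an interface}
Let $\Om:=(-1,1)^2$ and $J_n:=(2^{-n-1},2^{-n})$ for $n\geq1$. Summing small bump functions, choose $g$ such that $g$ and $g^+$ are smooth, $g=0$ outside $\bigcup_nJ_n$, $(-1)^ng>0$ in $J_n$, $|g'|\leq1/4$, and $m_n:=\int_{J_n}|g|$ satisfies $m_{n+1}\leq m_n/10$. Set
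\[
u(x):=x_1+x_2\,g(x_1)+x_2^+\,g^+(x_1).
\]
This potential is smooth up to the line $\{x_2=0\}$ on each side, and $\frac12\leq\partial_1u\leq\frac32$. At each point of the line, the two normal derivatives both vanish or have ratio $1$ or $2$. So the pointwise inequalities found in the third step of the proof of Theorem~\ref{thm.jump} hold with $\kappa=2$.

The trajectories are graphs over $x_1$, whose slope lies between $\frac23g$ and $4g$. Consider the one issued from $(2^{-N},(-1)^Nm_N)$. Since $4\sum_{k>n}m_k<\frac23m_n$, it crosses the interface exactly once, transversally, over each $J_n$ with $n<N$. Let $P_N$ be the map from $\{x_1=2^{-N}\}$ to $\{x_1=\frac12\}$ defined by the nearby trajectories. By the variational equation, $P_N'$ is the product of a factor bounded from below independently of $N$, and of the ratios of the slopes after and before each crossing. These ratios equal $2$ for even $n$ and $1$ for odd $n$, so $P_N'\geq c\,2^{N/2}$.

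On the other hand, a conductivity with $1\leq\si\leq\kappa$ would have a stream function satisfying $\frac12\leq\partial_2v\leq\frac32\kappa$ and $v(\frac12,P_N(y))=v(2^{-N},y)$. This gives $P_N'\leq3\kappa$ for all $N$. Hence no conductivity is bounded from above and below.

\end{document}
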